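# First fit and best fit are polynomially suboptimal in stochastic storage allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the standard stochastic model of memory fragmentation. Requests of random size arrive at rate $N$, are given an interval of the half-line, and leave after an exponential time. Coffman and Leighton constructed a variant of best fit that wastes only $O(\sqrt N\ln^{3/4}N)$ space, whatever the size distribution. We show that neither of the two classical rules has such a guarantee. First fit wastes at least $N^{0.51}$ in expectation for every size density that is bounded above and below on an interval, in particular for uniform sizes. Best fit does so for a class of densities supported away from zero, which includes truncated exponential laws.

To our knowledge, the best previous lower bound for either rule was $\sqrt{N\ln\ln N}$. The main step shows that if the waste is small, then every request is placed tightly. A single loose placement would produce a bent near-optimizer of the up-right matching functional, which superadditivity and concentration exclude. Tight placements in turn cannot restore the capacity that is lost when adjacent holes merge.

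**Contents.** 1. The main result. 2. Motivation and context. 3. Strategy of proof. 4. Additional details.

## 1. The main result

### 1.1. Problem setting: items, holes and waste

Fix $a\in[0,1)$ and a probability density $p$ on $[a,1]$ with $0<p_-\le p\le p_+<\infty$. Let $F$ be its distribution function and $\bar x$ its mean.

Requests arrive as a Poisson process of rate $N$, with independent sizes of density $p$. Each is given a free interval of that length in $[0,\infty)$ and is then called an *item*. An item is never moved, and it departs after an independent exponential time of mean one. The *address* of an interval is its left end.

Let $M$ be the right end of the last item. A *hole* is a maximal free interval in $[0,M]$. For placements, the *top* $[M,\infty)$ counts as a hole of infinite size. Among the holes that are large enough for a request,

- *first fit* chooses the one with the lowest address;
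- *best fit* chooses the smallest one, breaking ties by address.

Both rules put the request at the left end of the chosen hole. The *waste* $W$ is the total size of the holes in $[0,M]$. The process regenerates whenever the memory is empty, and we work with its stationary version.

### 1.2. Statement of the result

**Theorem 1.** *Under first fit, $\mathbb EW\ge N^{0.51}$ for all sufficiently large $N$.*

**Theorem 2.** *Suppose that $a>0$ and $\bar x<(1+a)/2$. Under best fit, $\mathbb EW\ge N^{0.51}$ for all sufficiently large $N$.*

Theorem 1 covers the uniform law on $[0,1]$. Theorem 2 covers every nonincreasing, nonconstant density $p$ with $a>0$.

The point of both statements is that the exponent exceeds $1/2$. We have not optimized it, and the true order of the waste remains open. We make no claim about best fit when arbitrarily small sizes occur, since tiny requests can then recycle the gaps.

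### 1.3. The mechanism

The following outline is heuristic; Sections 3 and 4 contain the proof.

Suppose that the waste is $w$. Then a typical request fills its hole up to $w/N$, so a hole must wait a time $1/w$ for a suitable request. During that time its neighbour departs with probability $1/w$. Hence pairs of vacant places merge at rate $N/w$, and a merged pair is often refilled by a single item.

In equilibrium these lost places must be regained. The obvious bound on the rate of recovery is $w$, which only gives $w\gtrsim\sqrt N$. We show that the rate of recovery is smaller than $w$ by a power of $N$.

## 2. Motivation and context

### 2.1. Coffman–Kadota–Shepp and Aldous on identical sizes

The comparison of first fit and best fit goes back at least to Knuth [K, Section 2.5]. Coffman, Kadota and Shepp [CKS] analysed first fit in the present model with identical sizes, and Aldous [A] identified the order $\sqrt{N\ln\ln N}$ of the waste in that case. With identical sizes, two merged places always hold two new items, so the loss described above is absent.

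### 2.2. Shor on up-right matching

Take two independent Poisson processes of unit intensity in $[0,\ell]^2$, carrying the signs $+$ and $-$. For a nondecreasing function $g$, let $\xi(g)$ be the signed number of points on or below its graph, and set
$$\Sigma(\ell):=\mathbb E\max_g\xi(g).$$
By the defect form of Hall's theorem, and up to a reflection, this maximum is the number of plus points left over by a maximum up-right matching. Shor's lower bound for that problem therefore takes the following form.

**Theorem 3** (Shor [S]). *There is $c>0$ such that $\Sigma(\ell)\ge c\,\ell\ln^{3/4}\ell$ for all large $\ell$.*

The matching upper bound is due to Leighton and Shor [LS]; we do not need it. What matters here is that $3/4>1/2$, so that a deviation comparable to the mean has superpolynomially small probability.

### 2.3. Coffman–Leighton on an aligned version of best fit

Coffman and Leighton [CL] proved that every allocation algorithm has expected waste $\gtrsim\sqrt{N\ln\ln N}$. Using planar matching, they also showed that a modification of best fit wastes $O(\sqrt N\ln^{3/4}N)$ with high probability, for every size distribution. Their analysis left open whether best fit itself, or first fit, does as well. Theorems 1 and 2 show that both lose a power of $N$. In particular, their general guarantee fails without the modification.

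### 2.4. Ernst–Stolyar on first fit

Ernst and Stolyar [ES] proved asymptotic optimality of first fit on the scale $N$ for items of sizes $1$ and $2$. This is a law of large numbers and gives no lower bound on the waste.

## 3. Strategy of proof

### 3.1. Parameters and conventions

We argue by contradiction and assume that $\mathbb EW\le w$ for arbitrarily large $N$, where
$$w=N^{0.51},\quad T=N^{0.21},\quad r=N^{-0.09},\quad \kappa=N^{-0.021},\quad \eta=\kappa^4,\quad J=\kappa^{-2}.$$
These parameters satisfy
$$\kappa w\ll \frac Nw,\qquad \frac{w}{r^2}\ll\frac{TN}{w},\qquad \frac{Tw\ln N}{r^2}\ll Nr,\qquad r\ll\eta,\qquad Jr\ll1. \tag{1}$$

Constants $c,C$ and those implicit in $\lesssim$ depend only on $p$. An event holds *typically* if it has probability $1-o(1)$. It holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-k})$ for every $k$.

If $K$ is the increment of a simple counting process over a fixed time interval and $\Lambda$ is that of its compensator, the exponential supermartingales give
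$$\mathbb P(K\ge2\Lambda+\lambda)\le e^{-\lambda},\qquad \mathbb P(K\le\Lambda/2-\lambda)\le e^{-\lambda}. \tag{2}$$

At a fixed time, the sizes present form a Poisson process of intensity $Np$. The mean total size of the items of size at most $x$ is
$$V(x):=N\int_0^x u\,p(u)\,du.$$
Poisson tail bounds show that w.o.p.

$$\begin{array}{l}\text{for all }|t|\le3T\text{ and all }x\text{, the number and the total size of the items}\\ \text{of size}\le x\text{ are within }N^{0.6}\text{ of }NF(x)\text{ and }V(x)\text{, and every subinterval}\\ \text{of }[-3T,3T]\text{ of length }1/N\text{ contains at most }\ln^2N\text{ events.}\end{array}\tag{3}$$

Moreover, typically
$$W_t\le p_-Nr^2/2\qquad\text{for all }|t|\le2T. \tag{4}$$
Indeed, at the first violation of (4) the last item stays for one more unit of time with probability $1/e$. By (3), $W\gtrsim Nr^2$ throughout that unit. So a violation has probability $\lesssim Tw/(Nr^2)+1/N=o(1)$.

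### 3.2. Small waste forces merges

For a placement, we write $x$ for the size of the request and $y\in(0,\infty]$ for that of the hole. For a departure, $x$ is the size of the item and $y,y'\ge0$ are the sizes of the holes to its left and right.

Fix $\rho>0$ and let $\chi=\min(\cdot,\rho)$. Sum $\chi(\text{size})$ over all items and holes, including the top. This sum is integrable and stationary.

A placement increases it by $\chi(x)+\chi(y-x)-\chi(y)\ge0$, which equals $\chi(y-x)$ when $x\ge\rho$. A departure decreases it by at most $\chi(y)+\chi(y')$. Since each item departs at rate one, we obtain the following.

**Lemma 1.** *Summing over the placements in a unit of time,*
$$\mathbb E\sum_{x\ge\rho}\min(y-x,\rho)\le 2w+\rho .$$

Let $\varepsilon>0$ be small and $h=\varepsilon^2/w$. Call a departure *quiet* if, during the following time $h$, the resulting hole receives no request and none of the $\lfloor J^2\rfloor$ nearest items on either side departs.

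The second condition fails at rate at most $2NJ^2h=o(N)$. To treat the remaining failures, take $\rho=w/(\varepsilon N)$ and distinguish three types of request that the hole might receive.

- A request whose size is within $\rho$ of the size of the hole arrives within time $h$ with probability at most $p_+N\rho h=p_+\varepsilon$.
- Requests smaller than $\rho$ arrive at rate $o(N)$.
- Placements with $x\ge\rho$ and $y-x\ge\rho$ occur at rate at most $2\varepsilon N+1$, by Lemma 1.

So departures that are not quiet occur at rate $\lesssim\varepsilon N$.

Now suppose that a set of *eligible* items, not containing the last item, is specified as a function of the configuration. After an eligible item departs, we speak of a *clean merge* if its right neighbour departs before the hole receives a request, and before any other of those nearest items departs.

Each quiet eligible departure in $[0,T-h]$ contributes at least $h$ to the compensator of the number of clean merges. If there are always $c_1N$ eligible items, then by (2) there are w.o.p. at least $c_1NT/3$ eligible departures in $[0,T-h]$. For $\varepsilon$ small in terms of $c_1$, Markov's inequality shows that with probability $0.99$ at most $c_1NT/6$ departures fail to be quiet. One more application of (2) gives the next lemma.

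**Lemma 2.** *For each $c_1>0$ there is $c_2>0$ such that, outside an event of probability $0.02$, the following holds. If at least $c_1N$ items are eligible at every time in $[0,T]$, then the eligible departures in $[0,T]$ lead to at least $c_2TN/w$ clean merges by time $T$.*

### 3.3. First fit sorts the memory

Let $s:[0,\infty)\to[a,1]$ be the inverse of $V|_{[a,1]}$, extended by $s=1$ beyond $V(1)$. Thus $s(z)$ is the size found at address $z$ in a perfectly sorted memory.

An item of size $x$ and address $z$ is *late* if $x\ge r$ and $s(z)>x+2r$. It is *oversized* if $x>s(z)+\eta$. The following lemma is proved in Section 4.

**Lemma 3.** *Under first fit, typically the following hold at all times $|t|\le2T$.*

*(i) There are at most $Nr$ late items.*

*(ii) For every $\ell\in[r,1)$, the number of items with size $>\ell$ and address $\le V(\ell)+1$ is $\lesssim Nr$.*

*Moreover, with probability at least $0.97$:*

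*(iii) The number of oversized items is at most $Nr$ throughout $[0,T]$, and is $\lesssim w/r^2$ at time $T$.*

### 3.4. Optimal curves are straight, so all placements are tight

We treat the two rules together. The *key* of a hole is its size under best fit, and $s(\text{address})$ under first fit.

**Proposition 1.** *Typically, every request of size $x\le1-\eta$ that arrives in $[-T,T]$ is placed in a hole of key at most $x+\eta$.*

Call an item *irregular* if it is smaller than $r$, or is adjacent to the top or to a hole of size $\ge r$, or (under first fit) is late. The hole left by the departure of a regular item is called *regular* until it next changes. Three properties will be used.

**(K1)** The hole left by a regular item of size $x$ has size in $[x,x+2r]$ and key at most $x+2r$.

**(K2)** When a request of size $x'$ is placed in a hole of key $v'$, no regular hole has key in $[x'+2r,v')$.

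**(K3)** Typically, at all times $|t|\le2T$ there are $\lesssim Nr$ irregular items. For every $\ell$, there are also $\lesssim Nr$ regular items of size $>\ell$ whose departure would leave a hole of key $<\ell$.

Property (K1) follows from the definitions. A hole as in (K2) would be large enough by (K1), and would have been preferred. The first part of (K3) follows from (3), (4) and Lemma 3(i). The second part is vacuous for best fit, and for first fit it follows from Lemma 3(ii) at the level $\max(\ell,r)$.

Suppose that a request of size $x_0$ at time $t_0$ violates Proposition 1. We trace the shortage backwards in time, as in the analysis of greedy up-right matching [KLM, S]. Define a nondecreasing, left-continuous step function $f$ on $[t_0-1,t_0]$, starting from $f(t_0)=x_0+2r$. Going backwards, $f$ changes only at times $t$ when a request $x'$ is placed in a hole of key $v'$ with
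$$x'+2r<f(t+)\le v',\qquad\text{and then}\qquad f(t):=x'+2r. \tag{5}$$

Choose $t_1,x_1\in N^{-1}\mathbb Z$ with
$$t_0-1/N\le t_1<t_0,\qquad x_0+\eta/3\le x_1\le x_0+\eta/2.$$
With $\beta=0.52$, set for $j\ge0$
$$D_j=\beta^jF(x_1),\qquad \tau_j=\frac{2^{-j}F(x_1)}{Nr^2},$$
$$R_j=[t_1-\tau_j,t_1]\times\{x\in[a,x_1]:F(x)\ge F(x_1)-D_j\}.$$
The mean number of arrivals in $R_j$ is $n_j=N\tau_jD_j$. It satisfies
$$n_j=(2\beta)^{-j}D_j^2/r^2\le r^{-2},\qquad Nr\tau_j\le\sqrt{n_j}. \tag{6}$$

Call $R_j$ *admissible* if $n_j\ge N^{0.005}$. Over all choices of $t_1,x_1,j$, the admissible rectangles form a deterministic family of polynomial size.

A *curve* in $R_j$ is a nondecreasing function $g$ on $[t_1-\tau_j,t_1]$ with graph in $R_j$. It is *bent* if
$$F\big(g(t_1-\tau_j/2)\big)\le F(x_1)-\beta D_j.$$
Let $\xi(g)$ be the number of departures minus the number of arrivals $(t,x)\in R_j$ with $x\le g(t)$. The next two lemmas are proved in Section 4.

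**Lemma 4.** *W.o.p., in every admissible rectangle,*
$$\max_g\xi(g)-\max_{g\text{ bent}}\xi(g)\gtrsim\sqrt{n_j}\,\ln^{3/4}N.$$

**Lemma 5.** *Typically, the following holds for every violating request. If $R_j$ is admissible and $f$ restricts to a curve in $R_j$, then for every curve $g$ in $R_j$,*
$$\xi(g)-\xi(g\wedge f)\lesssim\sqrt{n_j}.$$

*Proof of Proposition 1.* We show by induction that $f$ restricts to a curve in $R_j$ for every $j$. For $j=0$ this holds because $a\le f\le x_1$.

Assume it for some $j$. Since $f\le x_0+2r$, we have $D_j\gtrsim\eta$. Hence $j\le0.13\ln N$ and $(2\beta)^j\le N^{0.006}$. As $(\eta/r)^2=N^{0.012}$, formula (6) shows that $R_j$ is admissible.

If $f$ were bent, then $g\wedge f$ would be bent for the maximizing curve $g$, and Lemmas 4 and 5 would contradict each other. So $f$ is not bent, which means that it restricts to a curve in $R_{j+1}$.

Thus $D_j\gtrsim\eta$ for all $j$, which is impossible. ∎

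### 3.5. Averaging over windows

Give each item and each bounded hole a weight, located at its address. Let $G(z)$ be the total weight in the window $[z,z+J)$. The weights may depend on $z$. We assume that an item has weight $O(1)$ and that a hole of size $y$ has weight $O(y)$. For an interval $I$ and a $1$-Lipschitz function $\phi:\mathbb R\to[0,1]$, put
$$\Theta:=\frac1J\int_I\phi(G(z))\,dz.$$

An event not involving the top changes the configuration within one interval, whose address we call $z_0$. For a placement this interval is the old hole, and for a departure it is the new hole. We split the event into three steps:

1. move the old weights of that interval to $z_0$;
2. replace their sum by the sum of the new weights;
3. move the new weights to their addresses.

Step 2 affects only the windows containing $z_0$.

Moving a weight of modulus at most $m$ over a distance $d$ changes $\Theta$ by at most $2d\min(m,1)/J$. So steps 1 and 3 change $\Theta$ by $O((y+y')/J)$ at a departure, and by $O(\min(y-x,1)/J)$ at a placement.

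The sum of $y+y'$ over these departures has mean at most $2w$ per unit of time. In both applications, only placements with $x\ge c$ will affect $\Theta$. Lemma 1 and Markov's inequality then give the following.

**Lemma 6.** *With probability $0.99$, steps 1 and 3 of all departures, and of all placements with $x\ge c$, change $\Theta$ during $[0,T]$ by a total $\lesssim Tw/J=\kappa^2Tw$.*

### 3.6. Proof of Theorem 1

Fix $a<s_1<s_2<1$ and let $I=[V(s_1),V(s_2)]$. W.o.p. every item present during $[0,T]$ arrived after time $-T$. By Proposition 1, every such item of address $z'$ therefore has size
$$x\ge s(z')-\eta. \tag{7}$$

In the window at $z\in I$, put $\sigma=s(z)-\eta$ and use the weights
$$x/\sigma-1\quad\text{for an item},\qquad y/\sigma-\mathbf 1_{y\ge\sigma}\quad\text{for a hole}.$$
By (7), all weights located in the window are nonnegative. Take
$$\phi(G)=\min\big((G-\kappa)_+,\kappa\big).$$
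By (3), $M\ge V(1)-N^{0.6}$, so events involving the top do not affect $\Theta$.

Call oversized items and holes of size $\ge r$ *defects*. A window contains $O(J)$ items and holes, and $s$ varies by $O(J/N)$ across it. Hence
$$G(z)\lesssim J\eta=\kappa^2\quad\text{if no defect has its address in the window.} \tag{8}$$
With probability $0.99$ we have $W_T\le100w$, so at most $100w/r$ holes are defects at time $T$. Together with Lemma 3(iii), this gives
$$\Theta_T-\Theta_0\le\Theta_T\lesssim\kappa w/r^2. \tag{9}$$

We now examine step 2.

*Departures.* In a window containing $z_0$, the new hole has size at least $\sigma$ by (7). So $G$ increases by the number of adjacent holes of size $\ge\sigma$. In particular, step 2 does not decrease $\Theta$.

Call an item eligible if its address lies in the middle third of $I$ and no defect comes within distance $3J$ of it. By (4), that third contains $\gtrsim N$ items. By (4) and Lemma 3(iii) there are $O(Nr)$ defects, and by (7) each of them excludes $O(J)$ items. Since $Jr\ll1$, there are $\gtrsim N$ eligible items at all times in $[0,T]$.

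Consider a clean merge. The hole left by the eligible item has size at least $\sigma$ and weight $O(\eta)$. Nothing else within distance $2J$ has changed, because by (7) no request enters the other holes there. So in every window containing $z_0$, step 2 raises $G$ from $O(\kappa^2)$ to at least $1$. This increases $\Theta$ by $\kappa$. By Lemma 2, the total gain is
$$\gtrsim\kappa TN/w. \tag{10}$$

*Placements.* Step 2 leaves $G$ unchanged unless $y-x\ge\sigma$. In that case $G$ decreases by one, and its new value is at least $x/\sigma-1$. So $\phi(G)$ can decrease only if $x<\sigma(1+2\kappa)$.

By (7), such a placement is *critical*, in the sense that $s_0=s(z_0)$ satisfies
$$s_0\in[s_1,s_2+\eta],\qquad y\ge\tfrac74s_0,\qquad |x-s_0|\le2\kappa.$$

In any configuration, the sizes that first fit sends to a given hole form an interval with upper end $y$. If this interval contains a critical size, then it contains $[s_0+2\kappa,\min(\frac32s_0,1)]$. The latter interval has probability $\gtrsim1$, and each size in it leaves a remainder $\ge s_1/4$.

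So the intensity of critical placements is $\lesssim\kappa$ times the intensity of placements with $x\ge s_1/4$ and $y-x\ge s_1/4$. By Lemma 1, with probability $0.99$ there are $\lesssim\kappa Tw$ critical placements in $[0,T]$. Each lowers $\Theta$ by at most $\kappa$.

All the events used above occur together with positive probability. On their intersection, (9), (10) and Lemma 6 give
$$\kappa TN/w\lesssim\kappa w/r^2+\kappa^2Tw,$$
which contradicts (1). ∎

### 3.7. Proof of Theorem 2

Put $\eta'=\eta/a$, and define
$$\Phi(y):=\lfloor y\rfloor+\min\Big(\frac{y-\lfloor y\rfloor}{a},1\Big).$$
This function is nondecreasing and $1/a$-Lipschitz. It equals $1$ on $[a,1]$ and satisfies $\Phi(y+1)=\Phi(y)+1$. Moreover,
$$\Phi(y)-y=\min_{k\in\mathbb Z}q(y-k),\qquad q(u)=\tfrac{1-a}{a}u_++u_-.$$
Since $q$ is nonnegative and subadditive, $\Phi$ is subadditive and $\Phi(y)\ge y$.

By Proposition 1, every placement in $[0,T]$ has $y-x\le\eta$ or $x>1-\eta$. In both cases, for a bounded hole,
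$$\Phi(y-x)\le\Phi(y)-1+\eta'. \tag{11}$$

Call a bounded hole *usable* if its size is at least $a$. Give the items weight zero, and give a hole of size $y$ the weight
$$\zeta(y)=\Phi(y)-(1-\eta')\mathbf 1_{y\ge a}\ \ge0.$$
Consider
$$\Psi:=\#\{\text{items and usable holes}\}-M+\frac1J\int_{\mathbb R}(G(z)-\kappa)_+\,dz.$$
The last term equals the total weight minus $\Theta$, for $\phi(G)=\min(G_+,\kappa)$. So Lemma 6 controls the effect of steps 1 and 3 on $\Psi$.

We also have $\Psi=\sum_{\text{items}}(1-x)+O(W)$. By (3) and Markov's inequality, with probability $0.99$,
$$|\Psi_T-\Psi_0|\lesssim N^{0.6}. \tag{12}$$

It remains to bound the other contributions to the change of $\Psi$. Below, "the count" is the first term of $\Psi$.

(a) *A departure with no usable adjacent hole, not of the last item.* The count is unchanged, and by subadditivity the weight increases by at most $\eta'$. So $\Psi$ increases by at most $\eta'$. It can increase only if the holes within distance $J+2$ of the item have total weight $\ge\kappa/2$. There are $\lesssim JW/\kappa$ such items. The resulting bound on the total increase has mean $\lesssim\eta JTw/\kappa=\kappa Tw$.

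(b) *A departure with $j\ge1$ usable adjacent holes, not of the last item.* Let
$$d=\Phi(y)+1+\Phi(y')-\Phi(y+x+y')\ge0.$$
The count decreases by $j$, and the weight increases by at most $j-d$. So $\Psi$ decreases by at least $\min(d,1)$.

(c) *A placement in a bounded hole that leaves no usable remainder.* The count is unchanged, and by (11) the weight does not increase. So $\Psi$ does not increase.

(d) *A placement in a bounded hole that leaves a usable remainder.* The count increases by one, and by (11) the weight decreases by at least $1-\eta'$. So $\Psi$ increases by at most $\kappa+\eta'$.

(e) *A placement at the top.* Here $\Psi$ increases by $1-x\le\eta$.

(f) *The departure of the last item.* If $y$ is the size of the hole below it, $\Psi$ changes by at most
$$-1-\mathbf 1_{y\ge a}+x+y-\zeta(y)+\kappa\le\kappa.$$

By Lemma 1 with $\rho=a$, events of types (d) and (e) occur at rate $\lesssim w$. Events of type (f) occur at rate at most one. Hence, with probability $0.99$, all the increases add up to $O(\kappa Tw)$.

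Finally, let $c_0=(1+a-2\bar x)/2>0$. Call an item eligible if it and its right neighbour are both regular and their sizes add up to at most
$$2\bar x+c_0=1+a-c_0.$$
By (3), the average of this sum over all consecutive pairs is at most $2\bar x+o(1)$. So a positive fraction of the pairs satisfies the size condition, and by (K3) there are $\gtrsim N$ eligible items.

A clean merge is of type (b) and produces a hole of size at most $1+a-c_0+3r$. Therefore
$$d\ge2-\Phi(1+a-c_0/2)\gtrsim1.$$
By Lemma 2, with positive probability we have both (12) and
$$\Psi_T-\Psi_0\le C\kappa Tw-cTN/w.$$
Since $TN/w=N^{0.7}$ and $\kappa w\ll N/w$, this is a contradiction. ∎

## 4. Additional details

**Proof of Lemma 3.** Let $\theta(z)$ be the largest size of a hole with address $\le z$, the top included, and set $\theta(z)=0$ if there is none. A request of size $x$ is placed beyond $z$ exactly when $\theta(z)<x$.

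For the item $i$, of size $x_i$ and address $z_i$, put $\alpha_i=\max(\theta(z_i),r,a)$. Let
$$Z:=\sum_i(x_i-r-\alpha_i)_+.$$

*Step 1: $\mathbb EZ\lesssim w/r$.* Suppose that item $i$ departs and that the next event is an arrival with size in $(\alpha_i,x_i-r)$. This request enters the new hole, with $x\ge r$ and $y-x\ge r$.

If at most $2N$ items are present, such an arrival is the next event with probability $\gtrsim(x_i-r-\alpha_i)_+$. Configurations with more than $2N$ items contribute $O(1)$ to $\mathbb EZ$. The claim now follows from Lemma 1 with $\rho=r$.

*Step 2: proof of (i).* A request arriving now becomes late exactly when its size lies in
$$L=\{x\in[\max(a,r),1-2r):\ \theta(V(x+2r))<x\}.$$
Suppose that the present configuration satisfies the bounds in (3) and (4), and let $x\in L$.

The items with address $\le V(x+2r)$ have total size at least $V(x+2r)-W$. Those among them with $x_i>x+r$ therefore have total size at least
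$$V(x+2r)-V(x+r)-W-N^{0.6}\ge p_-Nrx.$$
Each of these items satisfies $\alpha_i\le x<x_i-r$. Dividing by $x$ and integrating over $L$ gives
$$p_-Nr\,|L|\le\sum_{i:\ \alpha_i<x_i-r}x_i\ln\frac{x_i-r}{\alpha_i}\lesssim Z\ln N.$$
For the last inequality, put $b=x_i-r\ge\alpha_i\ge r$, and use $x_i\le2b$ together with
$$b\ln(b/\alpha_i)\le(b-\alpha_i)\big(1+\ln(1/r)\big).$$

At a fixed time, the assumed bounds fail with probability $\lesssim w/(Nr^2)$. With Step 1, this gives $\mathbb E|L|\lesssim w\ln N/(Nr^2)$. Late items arrive at rate at most $p_+N\,\mathbb E|L|$ and stay for a mean time one. So their mean number is $\lesssim w\ln N/r^2$.

If at a stopping time there are more than $Nr$ late items, then the conditional mean of their number stays above $Nr/e$ for one unit of time. Hence (i) fails with probability $\lesssim Tw\ln N/(Nr^3)$, which is $o(1)$ by (1).

*Step 3: proof of (ii).* The items counted in (ii) lie within $[0,V(\ell)+2]$. So do all items with size in $[r,\ell-2r]$ that are not late. By (3) and (i), the latter have total size at least
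$$V(\ell-2r)-V(r)-2N^{0.6}-Nr\ell\ \ge\ V(\ell)-CNr\ell.$$
The remaining space holds $O(Nr)$ items of size greater than $\ell$.

*Step 4: proof of (iii).* Consider the levels $\ell\in\{a+r,a+2r,\dots\}$ with $\ell+\eta/2\le1$, and the integers $k\in[0,T+1]$. We claim that typically, for all of them,
$$\theta(V(\ell))\le\ell+\eta/2\quad\text{during at least half of }[k,k+1]. \tag{13}$$

Whenever the inequality in (13) fails, every arriving request with size in $(\ell,\ell+\eta/2]$ is placed at an address $\le V(\ell)$. Apply (2) to those requests whose lifetime exceeds one, in the filtration that reveals each lifetime on arrival. If (13) were false, then w.o.p. $\gtrsim N\eta$ of them would be present at time $k+1$. Since $\eta\gg r$, this contradicts (ii).

For an oversized item of address $z$, choose a level $\ell\in(s(z),s(z)+r]$. While the inequality in (13) holds, this item contributes at least $\eta/2-2r\ge r$ to $Z$.

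The items present at a fixed time have independent exponential residual lifetimes. So w.o.p., at every time in $N^{-1}\mathbb Z\cap[0,T]$, either there are at most $\ln^2N$ oversized items or a fixed fraction of them stays for three more units. Together with (3), this shows that typically, for all $t\in[0,T]$,
$$\#\{\text{oversized items at time }t\}\lesssim\ln^2N+\frac1r\int_t^{t+2}Z_u\,du.$$

By Step 1 and Markov's inequality, with probability $0.98$ we have both
$$\int_0^{T+2}Z_u\,du\lesssim Tw/r\qquad\text{and}\qquad\int_T^{T+2}Z_u\,du\lesssim w/r.$$
In view of (1), this proves (iii). ∎

**Proof of Lemma 4.** We compare expectations and then use concentration, as is customary for the transversal fluctuations of increasing paths [DZ, J].

Write $n=n_j$ and $\tau=\tau_j$. In the coordinates $(t,F(x))$, the arrivals and the departures each form a Poisson process of intensity $N$. The mean number of items that both arrive and depart in $R_j$ is at most $n\tau\le1$. The remaining arrivals and departures are independent. After changing a number of points that is w.o.p. $O(\ln^2N)$, we may therefore take the two processes to be independent and homogeneous. We rescale $R_j$ to $[0,1]^2$.

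The expected maximum of $\xi$ in a rectangle depends only on the mean number $m$ of points of each sign, and equals $\Sigma(\sqrt m)$. Concatenating optimal curves in two squares placed along a diagonal gives
$$\Sigma(\ell+\ell')\ge\Sigma(\ell)+\Sigma(\ell'),$$
because the signed count in the rectangle below the second square has mean zero.

For $v\le1-\beta=0.48$, let $A_v$ be the maximum of $\xi$ over the curves that are $\le v$ on the first half of the time interval and $\ge v$ on the second half. Then
$$\mathbb EA_v=\Sigma(\ell_1)+\Sigma(\ell_2),\qquad \ell_1=\sqrt{nv/2},\quad \ell_2=\sqrt{n(1-v)/2}.$$
Since $v\le0.48$, we have $\sqrt n-\ell_1-\ell_2\gtrsim\sqrt n$. Superadditivity and Theorem 3 yield
$$\mathbb E\max_g\xi(g)-\mathbb EA_v\ \ge\ \Sigma(\sqrt n-\ell_1-\ell_2)\ \gtrsim\ \sqrt n\ln^{3/4}N.$$

Each of these maxima changes by at most one when a point is added. Condition on the number of points, and use the bounded differences inequality together with the Poisson tail bound. This shows that a deviation from the mean by $\lambda\sqrt n$, with $\lambda\le\sqrt n$, has probability at most $Ce^{-c\lambda^2}$.

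We take $\lambda=\ln^{2/3}N$. This is $o(\ln^{3/4}N)$, and it allows a union bound over all admissible rectangles and all $v\in n^{-1}\mathbb Z\cap[0,0.48]$.

Finally, let $g$ be bent, and round $g(1/2)$ down to such a value $v$. Replacing $g$ by $g\wedge v$ on the first half changes $\xi(g)$ by at most the number of points in a strip of height $1/n$. W.o.p. this number is at most $\ln^2N$ for all the strips concerned. ∎

**Proof of Lemma 5.** Again write $n=n_j$ and $\tau=\tau_j$.

*Step 1: the holes above $f$ are used up.* Consider a regular hole created at a time $t\in[t_1-\tau,t_1]$, with key $v\in[f(t),x_0+\eta]$. Let $t''$ be the first later time with $f(t''+)>v$, or $t''=t_0$ if there is none.

At time $t''$, a request $x'$ is placed in a hole of key $v'$ with $x'+2r\le v<v'$. This follows from (5), or from the definition of a violation when $t''=t_0$. By (K2), our hole has already changed, say first at time $t'<t''$. Note that $f(t'+)\le v$.

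There are two possibilities. If an adjacent item departed at time $t'$, that item was irregular, because our hole has size at least $r$. Otherwise the hole received a request, and by (5) the size of that request is at least $f(t')-2r$.

*Step 2: counting.* The difference $\xi(g)-\xi(g\wedge f)$ is the number of departures minus the number of arrivals in
$$B=\{(t,x)\in R_j:\ f(t)<x\le g(t)\}.$$

Call a regular departure *crossing* if it has size $>f(t)$ but leaves a hole of key $<f(t)$. By (K1), a regular departure in $B$ that is not crossing leaves a hole as in Step 1. If that hole receives a request $x'$ at a time $t'\le t_1$, then
$$f(t')-2r\le x'\le g(t)+2r\le g(t')+2r.$$
Distinct holes receive distinct requests, and an irregular departure changes at most two holes. By (3), there are at most $\ln^2N$ events between $t_1$ and $t_0$. Counting over $[t_1-\tau,t_1]$, we obtain
$$\begin{aligned}\xi(g)-\xi(g\wedge f)\le{}&3\,\#\{\text{irregular departures}\}+\#\{\text{crossing departures}\}\\&+\#\{\text{arrivals within }2r\text{ of }f\text{ or of }g\}+2\ln^2N.\end{aligned}\tag{14}$$

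*Step 3: bounds that are uniform in the curves.* By (K3) and (6), the number of irregular departures has compensator $\lesssim Nr\tau\le\sqrt n$. So by (2) it is $\lesssim\sqrt n$.

Let $k=\lceil\sqrt n\rceil$. Divide $R_j$ into $k$ columns of equal duration and $k$ rows of equal $F$-measure. Round the values of a curve at the column boundaries down to row boundaries $\ell_0\le\dots\le\ell_k$. There are at most $4^k$ such sequences. In column $i$, the curve takes values in $[\ell_{i-1},\ell_i^+]$, where $\ell_i^+$ is the next row boundary above $\ell_i$, or $x_1$ if there is none.

Fix a sequence, and count the following events in each column $i$:

- all arrivals and departures with size in $[\ell_{i-1}-2r,\ell_i^++2r]$;
- all regular departures with size $>\ell_i^+$ that leave a hole of key $<\ell_i^+$.

For every curve with this sequence, the count includes all arrivals within $2r$ of the curve and all departures crossing it.

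The intervals $[\ell_{i-1},\ell_i^+]$ have total $F$-measure at most $2D_j$. By (3), (K3) and (6), the compensator of the count is therefore
$$\lesssim N\tau D_j/k+Nr\tau\lesssim\sqrt n.$$

Apply (2) with $\lambda=3k$. Since $k\ge N^{0.0025}$, we may take a union bound over the $4^k$ sequences and over all admissible rectangles. So typically every term on the right-hand side of (14) is $O(\sqrt n)$, simultaneously for all $f$ and $g$. ∎
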